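\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]

\numberwithin{equation}{section}

\begin{document}
\title{Contractibility of hyperspaces in the plane and in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54B20; Secondary 54F15, 54H05, 57N20}
\keywords{absorber, analytic set, atriodic continuum, contractible hyperspace, dendroid, hereditarily infinite-dimensional compactum, Kelley continuum, plane continuum}

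\begin{abstract}
The hyperspace $C(X)$ of a plane continuum $X$ is contractible if and only if $X$ satisfies a weak form of the condition of Kelley, iterated twice. For atriodic continua one step is enough. In three-dimensional space no Borel criterion exists: the continua with contractible hyperspaces form a complete analytic set, and this is witnessed by dendroids. In every locally connected continuum with the disjoint arcs property, the subcontinua with non-contractible hyperspaces form a $\Pi^1_1$-absorber and the non-Kelley subcontinua form a $G_{\delta\sigma}$-absorber. The hereditarily infinite-dimensional compacta in the Hilbert cube form a $\Pi^1_1$-absorber as well, which answers a question of Krupski and Samulewicz.
\end{abstract}

\maketitle

\section{Introduction}
The hyperspaces $2^X$ of nonempty closed subsets and $C(X)$ of subcontinua of a continuum $X$ are always arcwise connected and of trivial shape, but they need not be contractible. Kelley~\cite{K} proved in 1942 that one of them is contractible exactly when the other is. The problem of recognizing this property in $X$ itself goes back to his paper (see \cite[Chapter XVI]{N} and \cite[Section 78]{IN}).

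A subcontinuum $A$ containing a point $x$ is \emph{admissible at $x$} if, for each sequence $x_n\to x$, it is a limit of subcontinua $A_n\ni x_n$. If this holds for all $x$ and $A$, then $X$ is a \emph{Kelley continuum}. The known conditions for contractibility are of the following kinds.

\begin{examples}\hfill
\begin{enumerate}
\item It is sufficient, but not necessary, that $X$ be a Kelley continuum~\cite{K}. This covers locally connected, homogeneous and hereditarily indecomposable continua (see~\cite{Wa}).
\item It is necessary that $X$ have admissible continua of all sizes at every point~\cite{NR2} and that it contain no $R^i$-continuum~\cite{Ch}.
\item It is necessary and sufficient that $X$ carry a suitable lower semicontinuous set-valued function (Curtis~\cite{Cu1}; see also Rhee~\cite{R}). This trades the unknown homotopy for another unknown function.
\item There are results for special classes, such as one-point unions~\cite{NR1} and continua of type $\sin(1/x)$~\cite{BHLR}.
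\end{enumerate}
\end{examples}

Descriptive set theory tells whether an unknown function as in (3) can be eliminated: a property which defines a non-Borel subset of a hyperspace has no characterization by countably many open or closed conditions. The theory of absorbers goes further and identifies such subsets up to homeomorphism. Put $I=[0,1]$.

\begin{examples}\label{ex:dst}\hfill
\begin{enumerate}
\item Arcwise connected compacta form a $\Pi^1_2$-complete set in $\mathbb R^3$ (Ajtai and Becker, see \cite[37.11]{Ke}) and a strictly simpler set in the plane~\cite{DS}.
\item The Hurewicz set of countable closed subsets of $I$ is a $\Pi^1_1$-absorber in $2^I$~\cite{Ca}.
\item The family $\mathcal K(X)$ of Kelley subcontinua of a locally connected continuum $X$ is $F_{\sigma\delta}$ (see~\cite{KS}). Krupski and Samulewicz~\cite{KS} showed that its decomposable members form an $F_{\sigma\delta}$-absorber when $X=I^n$, $n\ge3$.
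\item The family $\mathcal{HID}(I^\omega)$ of hereditarily infinite-dimensional compacta in the Hilbert cube is $\Pi^1_1$-complete~\cite{KS}. Whether it is an absorber was left open there.
\end{enumerate}
\end{examples}

Our main aim is to solve the contractibility problem for plane continua and to show that it has no Borel solution in $I^3$.

In Section~\ref{iter} we define conditions $(K_\alpha)$, $\alpha<\omega_1$. The first two read as follows. Call $A$ \emph{$1$-admissible at $x$} if $\{x\}$ can be grown continuously to $A$ through continua admissible at $x$. Call it \emph{$2$-admissible} if this can be done so that, for each continuum on the way, the approximating continua $A_n$ can be chosen $1$-admissible at $x_n$. Condition $(K_k)$ says that $X$ is $k$-admissible at each of its points.

In Section~\ref{plane} we prove that a continuum in the plane, or in any closed surface, has a contractible hyperspace if and only if it satisfies $(K_2)$. For atriodic continua, and so for all arc-like and circle-like ones, the criterion is $(K_1)$ (Theorem~\ref{t:plane}). The second step cannot be omitted in the plane.

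In Section~\ref{dendroids} we show that the family $\mathcal{HC}(I^3)$ of continua in $I^3$ with contractible hyperspaces is $\Sigma^1_1$-complete. No Borel condition, in particular no $(K_\alpha)$, characterizes this property even among dendroids (Theorem~\ref{t:complete}).

Sections~\ref{assemble} and~\ref{abs} concern absorbers. Let $X$ be a locally connected continuum with the disjoint arcs property. Then $C(X)\setminus\mathcal{HC}(X)$ is a $\Pi^1_1$-absorber, hence a copy of the Hurewicz set, and $C(X)\setminus \mathcal K(X)$ is a $G_{\delta\sigma}$-absorber. The same construction gives a positive answer to the question in Examples~\ref{ex:dst}(4), both for compacta and for continua.

\section{Preliminaries}
Spaces are separable and metrizable, maps are continuous, and $\mathbb N=\{1,2,\dots\}$. We write $\dist$ for the Hausdorff metric, and $B(A;r)$ and $\overline B(A;r)$ for the open and closed $r$-neighborhoods of a set $A$.

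An \emph{order arc from $A$ to $B$} is a compact connected subset of $C(X)$ which is linearly ordered by inclusion and has least element $A$ and greatest element $B$. We allow $A=B$. Any continua $A\subset B$ are joined by an order arc, and the order arcs in $C(X)$ form a compact space if $X$ is compact. More generally, compacta $A\subset B$ are joined by an increasing path in $2^B$ if and only if each component of $B$ meets $A$ \cite[Chapter I]{N}.

A \emph{growth} of a continuum $X$ is a map $F:X\times I\to C(X)$, nondecreasing in the second variable, with $F(x,0)=\{x\}$ and $F(x,1)=X$. A contraction $H$ of $C(X)$ to the point $X$ gives the growth $\bigcup_{s\le t}H(\{x\},s)$, and a growth $F$ gives the contraction $\bigcup_{x\in A}F(x,t)$. So we have the following fact from~\cite{K}.

\begin{observation}\label{o:growth}
$C(X)$ is contractible if and only if $X$ has a growth.
\end{observation}

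A set-valued function $\Phi$ is \emph{lower semicontinuous} if, whenever $x_n\to x$ and $a\in\Phi(x)$, there are $a_n\in\Phi(x_n)$ with $a_n\to a$. We use four classical theorems.
\begin{itemize}
\item (Michael \cite[Theorem 1.2]{Mi}) Let $\Phi$ be a lower semicontinuous function from a compactum $Z$ to the nonempty closed subsets of a compactum. If $\dim Z=0$, then $\Phi$ has a continuous selection. If $\dim Z\le1$ and the values are path connected and equi-locally path connected, then every continuous selection over a closed subset of $Z$ extends to one over $Z$.
\item (Wilson~\cite{Wi}) There is an open map of the Menger curve onto $I^\omega$. By restriction, every compactum is an open image of a compactum of dimension at most one.
\item (Sorgenfrey~\cite{So}) Call three continua a \emph{weak triod} if they have a common point and none lies in the union of the other two. An atriodic continuum contains no weak triod.
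\item (Arsenin and Kunugui \cite[18.18]{Ke}) A Borel subset of a product of two Polish spaces with $\sigma$-compact vertical sections has a Borel projection on the first factor.
\end{itemize}

An analytic set is \emph{$\Sigma^1_1$-complete} if every analytic subset of a zero-dimensional Polish space is its preimage under some map. The class of coanalytic sets is denoted by $\Pi^1_1$.

Let $\mathcal Q$ be a Hilbert cube. A closed set in $\mathcal Q$ is a \emph{$Z$-set} if the identity of $\mathcal Q$ can be approximated by maps missing it, and a \emph{$\sigma Z$-set} is a countable union of $Z$-sets. A compact subset of a $\sigma Z$-set is a $Z$-set (see~\cite{vM}). Let $\mathcal M$ be a Borel or projective class. A set $\mathcal A\subset\mathcal Q$ is \emph{strongly $\mathcal M$-universal} if the following holds for every $M\subset I^\omega$ in $\mathcal M$ and every compact $K\subset I^\omega$: each embedding $f:I^\omega\to\mathcal Q$ sending $K$ onto a $Z$-set is a uniform limit of embeddings $g$ onto $Z$-sets with $g|K=f|K$ and $g^{-1}(\mathcal A)\setminus K=M\setminus K$. If moreover $\mathcal A\in\mathcal M$ and $\mathcal A$ lies in a $\sigma Z$-set, then $\mathcal A$ is an \emph{$\mathcal M$-absorber}. Any two $\mathcal M$-absorbers are matched by a homeomorphism of the ambient cubes~\cite{DMM}.

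A space has the \emph{disjoint arcs property} if any two paths in it can be approximated by paths with disjoint images. Examples are manifolds of dimension at least three, Hilbert cube manifolds and the Menger curve. If a locally connected continuum $X$ has this property, then it has no free arcs, so $2^X$ and $C(X)$ are Hilbert cubes~\cite{CS}.

\section{Iterating the condition of Kelley}\label{iter}
Let $X$ be a continuum. A \emph{fiber at $x\in X$} is a nonempty closed family $\mathcal F\subset C(X)$, closed under finite unions, such that $\{x\}$ is joined to every member of $\mathcal F$ by an order arc in $\mathcal F$. We say that $\mathcal F$ \emph{reaches $V$ within $N$} if some member of $\mathcal F$ lies in $N$ and meets $V$.

\begin{observation}\label{o:fiber}\hfill
\begin{enumerate}
\item Any members $A\subset B$ of a fiber are joined by an order arc in that fiber.
\item If $\mathcal F$ is a fiber at $x$ and $N\ni x$ is closed, then $\mathcal F$ has a largest member contained in $N$. We denote it by $\mathcal F[N]$.
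\item Let $x_n\to x$, and let fibers $\mathcal F_n$ at $x_n$ converge to $\mathcal R$ in $2^{C(X)}$. Then $\mathcal R$ is a fiber at $x$. If $V,N$ are closed and infinitely many $\mathcal F_n$ reach $V$ within $N$, then so does $\mathcal R$.
\end{enumerate}
\end{observation}

For (1), add $A$ to each member of an order arc from $\{x\}$ to $B$. The other statements follow from compactness and the continuity of unions.

We define decreasing fibers $\Phi_\alpha(x)$, $\alpha<\omega_1$. Let $\Phi_0(x)$ consist of all subcontinua containing $x$. An \emph{$\alpha$-limit at $x$} is the limit of a convergent sequence $\Phi_\alpha(x_n)$ with $x_n\to x$; the constant sequence is allowed. Let $\Lambda_\alpha(x)$ be the intersection of all $\alpha$-limits at $x$. Equivalently,
\[
\Lambda_\alpha(x)=\{A:\text{ for each $x_n\to x$ there are $A_n\in\Phi_\alpha(x_n)$ with $A_n\to A$}\}.
\]
This family is closed, and closed under finite unions. Therefore
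\[
\Phi_{\alpha+1}(x)=\{A:\text{ some order arc from $\{x\}$ to $A$ lies in $\Lambda_\alpha(x)$}\}
\]
is a fiber. At limit ordinals we take intersections, which are fibers by Observation~\ref{o:fiber}(3). Our conditions are
\begin{equation}\tag{$K_\alpha$}
X\in\Phi_\alpha(x)\quad\text{for every $x\in X$.}
\end{equation}

Thus $\Lambda_0(x)$ is the family of admissible continua of Nishiura and Rhee~\cite{NR2}, and $X$ is a Kelley continuum exactly when $\Phi_1=\Phi_0$. Iterated lower limits are familiar in the theory of convex-valued selections as derived mappings~\cite{Br}.

Suppose $X$ lies in a compactum $Y$, and fix a countable base $\{\mathcal U_i\}$ of $C(Y)$. Put
\[
E^\alpha_i(X)=\cl\{x\in X:\Phi_\alpha(x)\cap\cl\mathcal U_i=\emptyset\}.
\]
Then, for $x\in X$,
\begin{equation}\label{eq:Lambda}
\Lambda_\alpha(x)=C(Y)\setminus\bigcup\{\mathcal U_i: x\in E^\alpha_i(X)\}.
\end{equation}

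\begin{proposition}\label{p:borel}
Let $Y$ be a compactum. The family $\mathcal{HC}(Y)$ of continua in $Y$ with contractible hyperspaces is analytic. For each $\alpha<\omega_1$, the continua in $Y$ satisfying $(K_\alpha)$ form a Borel set.
\end{proposition}

\begin{proof}
The pairs $(X,G)\in C(Y)\times 2^{Y\times I\times C(Y)}$ such that $G$ is the graph of a growth of $X$ form a Borel set, whose projection is $\mathcal{HC}(Y)$.

For closed $\mathcal C\subset C(Y)$, let $P_\alpha(\mathcal C)$ be the set of pairs $(X,x)$ with $x\in X$ and $\Phi_\alpha(x)\cap\mathcal C=\emptyset$, the fiber being computed in $X$. We show by induction that all these sets are Borel and have $\sigma$-compact sections. The set $P_0(\mathcal C)$ is open in the compact set $\{(X,x):x\in X\}$. For a limit ordinal $\alpha$, compactness gives $P_\alpha(\mathcal C)=\bigcup_{\beta<\alpha}P_\beta(\mathcal C)$.

Assume the assertion for $\alpha$. By the Arsenin--Kunugui theorem, for each open $W\subset Y$ the set of those $X$ for which $E^\alpha_i(X)$ meets $W$ is Borel. So the relation $x\in E_i^\alpha(X)$ is Borel. For a finite set $a$ of indices, let $W_a$ be the open set of all $x\in Y$ such that every order arc from $\{x\}$ to a member of $\mathcal C$ meets $\bigcup_{i\in a}\mathcal U_i$. By \eqref{eq:Lambda} and the compactness of the space of order arcs,
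\[
P_{\alpha+1}(\mathcal C)=\bigcup_a\Bigl\{(X,x): x\in X\cap W_a\cap\bigcap_{i\in a}E^\alpha_i(X)\Bigr\}.
\]
This completes the induction. Finally, $(K_\alpha)$ fails for $X$ if and only if, for some $i$, $X$ belongs both to $\mathcal U_i$ and to the projection of $P_\alpha(\cl\mathcal U_i)$.
\end{proof}

The equivalence of (1) and (3) below is a form of the theorem of Curtis~\cite{Cu1}. We include a short proof.

\begin{proposition}\label{p:curtis}
The following are equivalent for a continuum $X$.
\begin{enumerate}
\item $C(X)$ is contractible.
\item $X$ satisfies $(K_\alpha)$ for every $\alpha<\omega_1$.
\item There is a lower semicontinuous function $\Phi$ assigning to each $x\in X$ a fiber at $x$ which has $X$ as a member.
\end{enumerate}
\end{proposition}

\begin{proof}
If $F$ is a growth, then $F(x,t)\in\Phi_\alpha(x)$ for all $x,t$, by induction on $\alpha$. So (1) implies (2).

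The closed sets $E^\alpha_i(X)$ increase with $\alpha$, so they all stabilize at some countable ordinal $\alpha$. By \eqref{eq:Lambda}, $\Phi_{\alpha+1}(x)\subset\Lambda_\alpha(x)=\Lambda_{\alpha+1}(x)$ for all $x$. This says that $\Phi_{\alpha+1}$ is lower semicontinuous. So (2) implies (3).

Assume (3). Any $A,B\in\Phi(x)$ are joined in $\Phi(x)$ by two order arcs ending at $A\cup B$, and these stay within $\dist(A,B)$ of $A$. Hence the values of $\Phi$ are path connected and equi-locally path connected. Take a compactum $Z$ with $\dim Z\le1$ and an open surjection $\pi=(\pi_1,\pi_2):Z\to X\times I$. Michael's theorem gives a map $\sigma:Z\to C(X)$ with $\sigma(z)\in\Phi(\pi_1(z))$, equal to $\{\pi_1(z)\}$ when $\pi_2(z)=0$ and to $X$ when $\pi_2(z)=1$. Since $\pi$ is open,
\[
F(x,t)=\bigcup\bigl\{\sigma(z):\pi(z)\in\{x\}\times[0,t]\bigr\}
\]
is continuous, and it is a growth.
\end{proof}

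\section{Plane and atriodic continua}\label{plane}
We shall see that a failure of lower semicontinuity of $\Phi_k$ produces weak triods, while in a surface weak triods cannot be approximated by disjoint ones. The two lemmas make this precise.

\begin{lemma}\label{l:triod}
Let $\mathcal F\subset\mathcal R$ be fibers at the same point, let $N_1,N_2,V$ be closed sets and put $N=N_1\cap N_2$. Suppose that $\mathcal F$ has members $A_1\subset N_1$ and $A_2\subset N_2$, neither contained in $N$. Suppose also that $\mathcal R$ reaches $V$ within $N$ and $\mathcal F$ does not. Then $\mathcal R$ contains weak triods whose unions are arbitrarily close to $\mathcal F[N]$.
\end{lemma}

\begin{proof}
The continuum $M=\mathcal F[N]$ is a proper subset of $\mathcal R[N]$. By Observation~\ref{o:fiber}(1), there is $B_0\in\mathcal R$, as close to $M$ as we wish, with $M\subsetneq B_0\subset N$. For $i=1,2$ choose $B_i\in\mathcal F$ with $M\subsetneq B_i\subset M\cup A_i$, still closer to $M$, so that $B_0\not\subset B_1\cup B_2$. By the maximality of $M$, the subset $B_1$ of $N_1$ is not contained in $N_2$, whereas $B_0\cup B_2\subset N_2$. Symmetrically, $B_2\not\subset B_0\cup B_1$.
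\end{proof}

The next argument is the one behind Moore's triod theorem~\cite{Mo}.

\begin{lemma}\label{l:moore}
Let $X$ lie in a closed surface. If a $0$-limit $\mathcal R$ contains a weak triod with union $T$, then every subcontinuum of $X$ containing $T$ belongs to $\mathcal R$.
\end{lemma}

\begin{proof}
Let $\mathcal R=\lim\Phi_0(w_n)$ and let $B_0,B_1,B_2$ be the weak triod. Choose disjoint closed discs $\Delta_0,\Delta_1,\Delta_2$ in the surface such that $B_i$ meets the interior of $\Delta_i$ and misses the other two discs. Take continua $B_i^n\ni w_n$ in $X$ converging to $B_i$. We may assume that they have the same property. Put $T_n=B_0^n\cup B_1^n\cup B_2^n$.

By Euler's formula, there is $m$ such that the complete bipartite graph $K_{3,m}$ does not embed in the surface. Suppose that $m$ of the sets $T_n$ are pairwise disjoint, and enclose them in disjoint open sets. In the open set around $T_n$ draw, for each $i$, an arc from $w_n$ to $\Delta_i$ which meets the three discs only at its last point. The union of these three arcs contains a simple triod with one end on each disc. Joining the ends to the centers of the discs gives a copy of $K_{3,m}$, a contradiction.

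By Ramsey's theorem, we can now pass to a subsequence in which any two $T_n$ intersect. If $A\supset T$ is a continuum, then the sets $A\cup\bigcup_{l\ge n}T_l$ are continua, contain $w_n$ and converge to $A$. So $A\in\mathcal R$.
\end{proof}

\begin{theorem}\label{t:plane}
Let $X$ be a continuum.
\begin{enumerate}
\item If $X$ is atriodic, then $C(X)$ is contractible if and only if $X$ satisfies $(K_1)$.
\item If $X$ lies in the plane or in a closed surface, then $C(X)$ is contractible if and only if $X$ satisfies $(K_2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $k=1$ in the first case and $k=2$ in the second. In view of Proposition~\ref{p:curtis}, it is enough to assume $(K_k)$ and to show that $\Phi_k$ is lower semicontinuous. Interiors and balls below are taken in $X$.

\begin{claim}\label{c:main}
Let $V,N\subset X$ be closed. If $\Phi_{k-1}(z)$ reaches $V$ within $N$ for all $z$ in a neighborhood of $y$, then $\Phi_k(y)$ reaches $V$ within $N$.
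\end{claim}

Suppose not. Then $M=\Phi_k(y)[N]$ misses $V$, so it is a proper subset of $\Phi_{k-1}(y)[N]$. Take a nondegenerate order arc in $\Phi_{k-1}(y)$ which starts at $M$ and consists of subsets of $N\setminus V$. If it lay in $\Lambda_{k-1}(y)$, it would lie in $\Phi_k(y)$, contrary to the maximality of $M$. So it has a member $G$ which is missing from some $(k-1)$-limit
\[
\mathcal R=\lim\Phi_{k-1}(z_n),\qquad z_n\to y.
\]
Pick $p\in G\setminus\mathcal R[G]$, and put $N_1=\overline B(G;\delta)$ and $V'=\overline B(p;\delta)$. For small $\delta>0$, the set $N_1$ misses $V$ and, by compactness, $\mathcal R$ does not reach $V'$ within $N_1$.

Since $M\ne X$ and $X\in\Phi_k(y)$, there is $A_1\in\Phi_k(y)\subset\mathcal R$ with $M\subsetneq A_1\subset\inte N_1$. Then $A_1\not\subset N$, so $N$ has a closed neighborhood $N_2$ with $A_1\not\subset N_2$. By Observation~\ref{o:fiber}(3), $\mathcal R$ has a member $A_2\subset N$ which meets $V$; thus $A_2\not\subset N_1$. With $N'=N_1\cap N_2$ we have:
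\begin{gather}
A_i\in\mathcal R,\quad A_i\subset\inte N_i,\quad A_i\not\subset N'\qquad(i=1,2);\label{eq:a}\\
\text{$\mathcal R$ does not reach $V'$ within $N'$;}\label{eq:b}\\
G\in\Phi_{k-1}(y),\quad G\subset\inte N',\quad G\cap\inte V'\ne\emptyset.\label{eq:c}
\end{gather}

If $k=1$, Lemma~\ref{l:triod}, applied to the fibers $\mathcal R\subset\Phi_0(y)$ and the sets $N_1,N_2,V'$, gives a weak triod in $X$. This is impossible.

Let $k=2$. Then $G\in\Lambda_0(y)$. By \eqref{eq:c}, $y$ has an open neighborhood $O$ such that $\Phi_0(w)$ reaches $V'$ within $N'$ for all $w\in O$. Take $z=z_n\in O$ with $n$ large, and put $\mathcal F=\Phi_1(z)$. By \eqref{eq:a}, $\mathcal F$ has a member in $N_1$ and a member in $N_2$, neither contained in $N'$. By \eqref{eq:b} and Observation~\ref{o:fiber}(3), $\mathcal F$ does not reach $V'$ within $N'$. Put $M'=\mathcal F[N']$.

Let $\mathcal R'$ be any $0$-limit at $z$. It contains $\mathcal F$, and it reaches $V'$ within $N'$ because $z\in O$. By Lemma~\ref{l:triod}, it contains weak triods with unions $T$ arbitrarily close to $M'$. For any continuum $A\supset M'$, Lemma~\ref{l:moore} gives $A\cup T\in\mathcal R'$, and so $A\in\mathcal R'$ in the limit. Hence all continua containing $M'$ belong to $\Lambda_0(z)$. As $M'\in\Phi_1(z)$, they all belong to $\Phi_1(z)=\mathcal F$. One of them is $\Phi_0(z)[N']$, which lies in $N'$ and meets $V'$. This contradiction proves Claim~\ref{c:main}.

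\smallskip
Now let $A\in\Phi_k(x)$ and $\epsilon>0$. There is an open $O\ni x$ such that, for $z\in O$, the fiber $\Phi_{k-1}(z)$ has a member $\epsilon$-close to $A$. Let $y\in O$. By the claim, $\Phi_k(y)$ reaches $\overline B(a;\epsilon)$ within $\overline B(A;\epsilon)$ for every $a\in A$. Hence its member $\Phi_k(y)[\overline B(A;\epsilon)]$ is at distance at most $\epsilon$ from $A$.
\end{proof}

Together with Proposition~\ref{p:borel}, this gives the following.

\begin{corollary}
$\mathcal{HC}(I^2)$ is a Borel subset of $C(I^2)$.
\end{corollary}

\begin{example}
Condition $(K_1)$ is not sufficient in the plane. Let $X$ be the union of the two sides $\{\pm1\}\times I$, the segment $[-1,1]\times\{0\}$, and the graphs over $[-1,1]$ of the functions
\[
s\mapsto 2^{-n}\pm2^{-n-3}\bigl(\max\{0,(-1)^ns\}+r\bigr),\qquad n\in\mathbb N,\quad r\in\{0,1,\tfrac12,\tfrac13,\dots\}.
\]
For fixed $n$, the two graphs with $r=0$ form a fork, with a stem and two arms, branching at $y_n=(0,2^{-n})$. Each point off the sides can be grown to a side through admissible arcs: follow the stem or the arm away from $y_n$, taking the stem at $y_n$ itself, and move either way at the remaining points. Once a side is reached, all larger continua are admissible. So $(K_1)$ holds.

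A continuum which is admissible at $y_n$ and misses the sides is a limit of arcs above the fork and of arcs below it, so it lies in the stem. The stems point alternately left and right. Hence $\Phi_2((0,0))$ contains only the singleton, and $(K_2)$ fails.
\end{example}

\section{Dendroids}\label{dendroids}
A \emph{dendroid} is an arcwise connected, hereditarily unicoherent continuum.

Let $\mathbb T=\mathbb N^{<\omega}$ and $S=\mathbb T\cup\mathbb N^\omega$. We write $u\sqsubseteq s$ if $u$ is an initial segment of $s$, possibly equal to $s$. For $v\in\mathbb T$ put $[v]=\{s\in S:v\sqsubseteq s\}$, and for $v\neq\emptyset$ let $v^-$ be $v$ without its last term. The bijection $(j_1,j_2,\dots)\mapsto\{j_1,j_1+j_2,\dots\}$ identifies $S$ with the Cantor set of all subsets of $\mathbb N$. Then the relation $\sqsubseteq$ is closed and the sets $[v]$ are clopen. Basic neighborhoods have the form $[s|m]$ at $s\in\mathbb N^\omega$ and $\{v\}\cup\bigcup_{j>m}[v^\frown j]$ at $v\in\mathbb T$.

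A \emph{cofinite tree} is a nonempty set $\Gamma\subset\mathbb T$, closed under initial segments, such that for every $v\in\Gamma$ all but finitely many $v^\frown j$ belong to $\Gamma$. Put
\[
\mathcal Z=\{t\in I^{\mathbb T}:\text{ $t$ vanishes on some cofinite tree}\}.
\]

\begin{lemma}\label{l:Z}
For each analytic set $A\subset I^\omega$ there is a map $t:I^\omega\to I^{\mathbb T}$ such that $t_u(q)\le t_v(q)$ for $u\sqsubseteq v$, and
\[
q\in A\iff t(q)\in\mathcal Z\iff\exists z\in\mathbb N^\omega\ \forall n\ \ t_{z|n}(q)=0 .
\]
\end{lemma}

\begin{proof}
Write $A=\bigcup_{z}\bigcap_nF_{z|n}$, where the sets $F_v$ are closed and $F_v\subset F_u$ for $u\sqsubseteq v$. Let $u\le v$ mean that $u,v$ have the same length and $u$ is coordinatewise at most $v$. Let $t_v(q)$ be the minimum of $1$ and the distance from $q$ to the closed set $\bigcup_{u\le v}F_u$.

If $q\in\bigcap_nF_{z|n}$, then $t(q)$ vanishes on the cofinite tree $\bigcup_n\{v:z|n\le v\}$. Every cofinite tree has an infinite branch. If $t(q)$ vanishes along $z$, then the sequences $u\le z|n$, $n\ge0$, with $q\in F_u$ form an infinite, finitely branching tree. So $q\in A$ by K\"onig's lemma.
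\end{proof}

We now assign a dendroid to each $t\in I^{\mathbb T}$. Enumerate $\mathbb T=\{v_1,v_2,\dots\}$ and put
\[
P=(S\times\{0\})\cup\{(v_m,\tfrac1k):m\le k\},\qquad
R=\{(p,u)\in P\times S: p=(s,r),\ u\sqsubseteq s\}.
\]
These are zero-dimensional compacta. Identify $S$ with $S\times\{0\}$, and embed $P$ in $I$ so that the empty sequence $\emptyset$ becomes $0$. For $(p,u)\in R$ and $h\in[-1,1]$ let
\[
\langle p,u,h\rangle=\bigl(h,\ (1+h)p,\ \max\{h,0\}\,u\bigr)\in\mathbb R^3 .
\]
We call the first coordinate the \emph{height}. Thus a segment joins $o=(-1,0,0)$ to each point $x_p=(0,p,0)$, and the pairs $(p,u)$ index segments going up from $x_p$. We cut the latter at heights
\[
\ell_t(p,u)=\begin{cases}
0&\text{if $p=(v,\frac1k)$ and $u=v^-$,}\\
\max\{0,1-kt_v\}&\text{if $p=(v,\frac1k)$ and $u=v$,}\\
1&\text{otherwise.}
\end{cases}
\]
Let $L$ be the segment from $x_\emptyset=(0,0,0)$ to $o'=(1,0,0)=\langle\emptyset,\emptyset,1\rangle$, and let $L_n$ be the segment from $(0,-\frac1n,0)$ to $o'$. Define
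\[
A(t)=\{\langle p,u,h\rangle:(p,u)\in R,\ -1\le h\le\ell_t(p,u)\},\qquad D(t)=A(t)\cup\bigcup_nL_n .
\]

The pairs $((v,\frac1k),u)$ are isolated in $R$. For each $\epsilon>0$, all but finitely many of them are $\epsilon$-close to the corresponding pairs $(v,u)$, where $\ell_t=1$. Hence $D(t)$ is a subcontinuum of $D(0)$ which depends continuously on $t$.

The formula $(a,b,c)\mapsto\max\{b,0\}/(1+a)$ maps $D(t)\setminus\{o\}$ onto $P$. The preimage of $p$ together with $o$ is an arc or a fan $D_p$, and a continuum in $D(t)\setminus\{o\}$ lies in a single $D_p$. By boundary bumping, every subcontinuum of $D(t)$ is arcwise connected. There are no simple closed curves, so $D(t)$ is a dendroid.

We state the main property of $D(t)$ in the form needed in Section~\ref{abs}.

\begin{proposition}\label{p:D}
Let $Y$ be obtained from a locally connected continuum $B$, possibly a point, by attaching finitely many copies of $D(t)$, at least one, at their points $o$. Then $C(Y)$ is contractible if and only if $t\in\mathcal Z$.
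\end{proposition}

\begin{proof}
Let $F$ be a growth of $Y$, and fix one copy of $D(t)$. Choose $\tau$ slightly smaller than the first moment at which $F(x_\emptyset,\cdot)$ contains $o$, and put $K(x)=F(x,\tau)$. For all $x$ in some open neighborhood $O$ of $x_\emptyset$, the continuum $K(x)$ lies in $D(t)\setminus\{o\}$ and has a point of negative height. If $x=(0,-\frac1n,0)\in O$, then $K(x)$ leaves $L_n$, so it contains $o'$. By continuity, $o'\in K(x_\emptyset)$.

Call $(p,u)\in R$ \emph{used} if $x_p\in O$ and $\langle p,u,h\rangle\in K(x_p)$ for some $h>0$. We have just seen that $(\emptyset,\emptyset)$ is used. Since $K$ is continuous and $K(x_p)\subset D_p$ for $x_p\in O$, the following holds.

\begin{claim}\label{c:used}
If $(p,u)$ is used, $p_n\to p$ and $p_n\ne\emptyset$, then for large $n$ there are used pairs $(p_n,u_n)$ with $u_n\to u$.
\end{claim}

Let $v\in\mathbb T$ and let $(v,u)$ be used. Apply the claim to $p_k=(v,\frac1k)$. As $v$ has finitely many initial segments, $u_k=u$ for large $k$, and then $\ell_t(p_k,u)>0$. Thus $(v,v^-)$ is never used, and $t_v=0$ whenever $(v,v)$ is used.

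Next let $(v,v)$ be used, and apply the claim to $p_j=v^\frown j$. For large $j$ we have $v\sqsubseteq u_j\sqsubseteq p_j$. Since $(p_j,p_j^-)$ is not used, $u_j=p_j$. It follows that the set of all $v\in\mathbb T$ such that $(u,u)$ is used for every $u\sqsubseteq v$ is a cofinite tree on which $t$ vanishes.

\smallskip
Conversely, let $t$ vanish on a cofinite tree $\Gamma$. Remove from $S$ the finitely many sets $[w]$ with $w\notin\Gamma$ of length one. This leaves a clopen set $S_0\ni\emptyset$. For $s\in S_0$ put $\sigma(s)=s$ if all finite initial segments of $s$ belong to $\Gamma$. Otherwise put $\sigma(s)=(w^-)^-$, where $w$ is the shortest initial segment of $s$ outside $\Gamma$.

The function $\sigma$ is continuous. In the second case it is constant on $[w]$. If $v\in\Gamma$, then $\sigma$ maps $[v^\frown j]$ into $\{v\}\cup[v^\frown j]$ for all large $j$. If $s$ is an infinite branch of $\Gamma$, then $\sigma$ maps $[s|(m+1)]$ into $[s|m]$.

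Let $P_0$ be the clopen set of all $p=(s,r)\in P$ with $s\in S_0$, and put $\sigma(p)=\sigma(s)$. For finite $s$ we have either $\sigma(s)=s$ and $t_s=0$, or $\sigma(s)$ is shorter than $s$ by at least two. Hence $\ell_t(p,\sigma(p))=1$ for all $p\in P_0$.

Contract $A(t)$ to $o$ in three stages, each with a parameter $\tau\in I$.
\begin{enumerate}
\item Points $\langle p,u,h\rangle$ with $h>0$ move down as $\langle p,u,(1-\tau)h\rangle$.
\item Points $\langle p,u,h\rangle$ with $h\le0$ and $p\in P_0$ move up as $\langle p,\sigma(p),h+\tau(1+h)\rangle$.
\item All points move down to $o$ as $\langle p,u,h-\tau(1+h)\rangle$.
\end{enumerate}
Points not mentioned at a stage stay fixed. Let $G:A(t)\times I\to A(t)$ be the resulting homotopy, and put $H(x,\tau)=G(\{x\}\times[0,\tau])$. Then $o\in H(x,1)$ and $H(o,1)=\{o\}$. Since $\sigma(\emptyset)=\emptyset$,
\begin{equation}\label{eq:L}
H(x,\tau)\subset L\quad\text{or}\quad H(x,\tau)\supset L\qquad\text{for $x\in L$.}
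\end{equation}

For $x$ in a copy of $A(t)$, let $\Phi(x)$ consist of the sets $H(x,\tau)$ and of all subcontinua of $Y$ containing $H(x,1)$. For other $x\in Y$ let $\Phi(x)=\Phi_0(x)$. This equality then holds on all of $B$. Each $\Phi(x)$ is a fiber with $Y\in\Phi(x)$. By Proposition~\ref{p:curtis}, it remains to check lower semicontinuity.

Let $x_k\to x$ and $K\in\Phi(x)$. Passing to subsequences, we have three cases.
\begin{itemize}
\item All $x_k$ lie in one copy of $A(t)$. Approximate $K$ by $H(x_k,\tau)$ if $K=H(x,\tau)$, and by $K\cup H(x_k,1)$ if $K\supset H(x,1)$.
\item All $x_k$ lie in $B$, or all lie in one $L_n\setminus\{o'\}$. Add to $K$ a small arc from $x$ to $x_k$.
\item $x_k\in L_{n_k}\setminus\{o'\}$ in one copy, with $n_k\to\infty$. Then $x\in L$, so $K\subset L$ or $K\supset L$ by \eqref{eq:L}. Approximate $K$ by subarcs of $L_{n_k}$ or by $K\cup L_{n_k}$, respectively.\qedhere
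\end{itemize}
\end{proof}

\begin{theorem}\label{t:complete}
For each analytic set $A\subset I^\omega$ there is a map of $I^\omega$ into $C(I^3)$ whose values are dendroids and under which $A$ is the preimage of $\mathcal{HC}(I^3)$. Hence $\mathcal{HC}(I^3)$ is $\Sigma^1_1$-complete, and no Borel, or even coanalytic, subset of $C(I^3)$ contains the same dendroids as $\mathcal{HC}(I^3)$.
\end{theorem}

\begin{proof}
After rescaling, the map is $q\mapsto D(t(q))$, by Lemma~\ref{l:Z} and Proposition~\ref{p:D}. The family $\mathcal{HC}(I^3)$ is analytic by Proposition~\ref{p:borel}. For the last assertion, take a set $A$ which is not coanalytic.
\end{proof}

Propositions~\ref{p:borel} and~\ref{p:curtis} now give the following.

\begin{corollary}
For every $\alpha<\omega_1$ there is a dendroid which satisfies $(K_\alpha)$ and has a non-contractible hyperspace.
\end{corollary}

\section{Assembling maps into hyperspaces}\label{assemble}
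In this section $X$ is a locally connected continuum with the disjoint arcs property, equipped with a convex metric, and $\mathcal Q$ is $C(X)$ or $2^X$. We adapt the scheme of \cite{GM} and \cite[Section 3]{KS}. The approximating sets are built in an abstract space from copies of an arbitrary continuum, and only then placed in $X$. The last step uses standard general position.

\begin{lemma}\label{l:gp}
Let $Y$ be locally compact. Assume that $\dim Y\le1$ or that $X$ is a Hilbert cube manifold. For any maps $h:Y\to X$ and $\eta:Y\to(0,1)$ there is a one-to-one map $e:Y\to X$ with $d(e(y),h(y))<\eta(y)$ for all $y$.
\end{lemma}

\begin{proof}
With the topology of $\eta$-closeness, the maps $Y\to X$ form a Baire space. For disjoint compacta $A,B\subset Y$, the maps $e$ with $e(A)\cap e(B)=\emptyset$ form an open set. This set is dense for two reasons. First, any map $A\cup B\to X$ can be approximated by maps with disjoint images of $A$ and $B$. This is well known for Hilbert cube manifolds; if $\dim Y\le1$, factor approximately through finite graphs and separate the edges pair by pair. Second, a small change of a map on $A\cup B$ extends to a small change with compact support, because $X$ is an ANR, respectively $X$ is locally path connected and $\dim Y\le1$. Now intersect over countably many pairs $A,B$ which separate the points of $Y$.
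\end{proof}

\subsection{The construction}\label{constr}
Let $J$ be a nondegenerate continuum, one-dimensional unless $X$ is a Hilbert cube manifold. Let $O$ be locally compact, and let $f:O\to\mathcal Q$ and $\mu:O\to(0,1)$ be maps.

Choose maps $\lambda_i:O\to[0,3]$ with $\max_i\lambda_i=3$ everywhere, whose supports $O_i$ are nonempty, compact and form a locally finite family. Pick $q_i\in O_i$ and put $r_i=\mu(q_i)$. We take the supports so small that
\[
r_i\le2\mu(q)\quad\text{and}\quad\dist(f(q),f(q_i))<r_i\qquad\text{for $q\in O_i$.}
\]
The open set $U_i=B(f(q_i);r_i)$ has finitely many components. For $q\in O_i$, the set $f(q)$ lies in $U_i$ and meets all of them. Write $i\sim j$ if $O_i\cap O_j\neq\emptyset$. For distinct $i\sim j$ choose $q_{ij}=q_{ji}\in O_i\cap O_j$ and a finite set $F_{ij}=F_{ji}\subset f(q_{ij})$ which meets all components of $U_i$ and of $U_j$.

Let $G_i$ be a disjoint union of copies of $J$, one for each component of $U_i$. Mapping each copy onto $I$ and then along a path in its component, we get a map $h_i:G_i\to U_i$ with $\dist(h_i(G_i),f(q_i))\le r_i$ which sends pairwise disjoint finite subsets of $G_i$ bijectively onto the sets $F_{ij}$. Glue $G_i$ to $G_j$ along these subsets. This gives a locally compact space $Y=\bigcup_iG_i$ and a map $h:Y\to X$ extending all $h_i$.

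For $i\sim j$ choose an increasing path $\gamma_{ji}:I\to2^{G_i}$ from $G_i\cap G_j$ to $G_i$; it is constant if $i=j$. Define
\[
Y(q)=\bigcup\bigl\{\gamma_{ji}\bigl(\min\{\lambda_j(q)-2,\lambda_i(q)\}\bigr):\lambda_j(q)\ge2,\ i\sim j\bigr\}.
\]
Since some $\lambda_j(q)$ equals $3$,
\begin{equation}\label{eq:Y}
\bigcup\{G_i:\lambda_i(q)\ge1\}\subset Y(q)\subset\bigcup\{G_i:q\in O_i\}.
\end{equation}
A term with $\lambda_j(q)=2$ lies in $G_j$, and $G_j\subset Y(q')$ for $q'$ near $q$. Hence $Y(q)$ depends continuously on $q$. If $\mathcal Q=C(X)$, then $Y(q)$ is connected: the continua $G_j$ with $\lambda_j(q)\ge2$ meet pairwise, and each component of $\gamma_{ji}(s)$ meets $G_j$.

By Lemma~\ref{l:gp} there is a one-to-one map $e:Y\to X$ which is $r_i$-close to $h$ on each $G_i$. Then $\dist(e(G_i),f(q))\le3r_i$ for $q\in O_i$, and \eqref{eq:Y} gives
\begin{equation}\label{eq:close}
\dist\bigl(e(Y(q)),f(q)\bigr)\le6\mu(q).
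\end{equation}

\subsection{Hereditarily indecomposable continua}
A generic subcontinuum of a cube of dimension at least two is hereditarily indecomposable~\cite{B1}. We need a version of this theorem with parameters. Singletons count as hereditarily indecomposable.

\begin{theorem}\label{t:bing}
The subcontinua of $X$ which are not hereditarily indecomposable form a $\sigma Z$-set in $C(X)$.
\end{theorem}

\begin{proof}
Such a continuum $A$ contains intersecting continua $K,L$, neither of which contains the other. Shrinking $K$ along an order arc towards a point of $K\cap L$, we can also arrange that $K\cup L\ne A$. So our family is the union of countably many closed sets $\mathcal E$ of the following form. Fix $n\in\mathbb N$ and nonempty basic open sets $V,W$ with $\cl V\subset W$. Let $\mathcal E$ consist of the continua which meet $\cl V$ and contain intersecting continua $K,L\subset X\setminus W$, both at distance at least $1/n$ from $K\cup L$.

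Apply Subsection~\ref{constr} to the identity $f$ of $O=C(X)$, with $J$ the pseudo-arc and $\mu$ a small constant such that $\overline B(\cl V;9\mu)\subset W$. Let $F_{ij}$ consist of one point of $f(q_{ij})$ nearest to $\cl V$. Suppose $e(Y(q))$ meets $\cl V$, and let $q\in O_i\cap O_j$ with $i\ne j$. By \eqref{eq:close}, $f(q_{ij})$ comes within $8\mu$ of $\cl V$, so $e(G_i\cap G_j)\subset W$. Hence, by \eqref{eq:Y}, each continuum in $e(Y(q))\setminus W$ lies in a single pseudo-arc $e(G_i)$. Thus the map $q\mapsto e(Y(q))$ misses $\mathcal E$, and $\mathcal E$ is a $Z$-set.
\end{proof}

\subsection{Strong universality}
Let $J$ be as before, and let $Z$ be a continuum with a point $o$, again one-dimensional unless $X$ is a Hilbert cube manifold. Let $\xi:I^\omega\times I\to C(Z)$ be a map with $o\in\xi(q,s)$ and $\xi(q,0)=\{o\}$.

\begin{proposition}\label{p:su}
Let $K\subset I^\omega$ be compact and let $f:I^\omega\to\mathcal Q$ be an embedding such that $f(K)$ is a $Z$-set. Then $f$ can be approximated by embeddings $g$ onto $Z$-sets, with $g|K=f|K$, such that for $q\notin K$:
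\begin{enumerate}
\item $g(q)$ is obtained from a compactum $B_q$ by attaching, at their points $o$, finitely many continua of the form $\xi(q,s)$, at least one with $s=1$;
\item $B_q$ is a countable union of closed subsets of copies of $J$, and it contains a copy of $J$;
\item $B_q$ is a locally connected continuum if $J=I$ and $\mathcal Q=C(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $\epsilon\in(0,1)$, carry out the construction of $Y$ and $h$ for $O=I^\omega\setminus K$ and
\[
\mu(q)=\tfrac1{12}\min\bigl(\{\epsilon\}\cup\{\dist(f(q),f(z)):z\in K\}\bigr).
\]
Let $J^*$ be a wedge at $o$ of a null sequence of copies $J_0,J_1,\dots$ of $J$, and let $J_n(s)$, $s\in I$, be a one-to-one parametrization of an order arc from $\{o\}$ to $J_n$. Put
\[
\theta(q,s)=J_0(s)\cup\bigcup_{n\ge1}J_n\bigl(s\,q(n)\bigr),
\]
where $q(n)$ is the $n$-th coordinate of $q$. For $s>0$ this set determines $(q,s)$.

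Enlarge $Y$ by attaching a copy $Z_i$ of the wedge $Z\vee J^*$, at $o$, to a point of $G_i$ lying in no other $G_j$. Extend $h$ by a constant on $Z_i$, and choose the one-to-one map $e$ for the enlarged space, $r_i$-close to $h$ on $G_i\cup Z_i$. Let $Y'(q)$ be the union of $Y(q)$ and, for each $i$ with $s=\lambda_i(q)-2\ge0$, the copy of $\xi(q,s)\cup\theta(q,s)$ in $Z_i$. Put $g(q)=e(Y'(q))$ on $O$ and $g=f$ on $K$.

As in \eqref{eq:close}, $\dist(g(q),f(q))\le6\mu(q)$ on $O$. So $g$ is continuous, $\epsilon$-close to $f$, and $g(O)$ misses $g(K)$. If $Y'(q)=Y'(q')$, then comparing the parts in a copy of $J^*$ with $\lambda_i(q)=3$ gives $q=q'$. Thus $g$ is an embedding. Properties (1)--(3) hold with $B_q$ the image of the union of $Y(q)$ and the sets $\theta(q,s)$.

For $q\in O$, the set $g(q)$ contains a decomposable continuum. So the $\sigma$-compact set $g(O)$ is a $\sigma Z$-set. In $C(X)$ this follows from Theorem~\ref{t:bing}. In $2^X$ it holds because the identity can be approximated by maps with finite values~\cite{Cu2}. Hence $g(I^\omega)$ is a $Z$-set.
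\end{proof}

\section{Non-contractible hyperspaces and infinite-dimensional compacta}\label{abs}

\begin{theorem}\label{t:abs}
Let $X$ be a locally connected continuum with the disjoint arcs property. Then $C(X)\setminus\mathcal{HC}(X)$ is a $\Pi^1_1$-absorber and $C(X)\setminus\mathcal K(X)$ is a $G_{\delta\sigma}$-absorber in $C(X)$.
\end{theorem}

\begin{proof}
The two families belong to these classes by Proposition~\ref{p:borel} and Examples~\ref{ex:dst}(3). Hereditarily indecomposable continua belong to $\mathcal K(X)\subset\mathcal{HC}(X)$, so both families lie in the $\sigma Z$-set of Theorem~\ref{t:bing}. It remains to prove strong universality.

Let $Z$ be the Menger curve with a convex metric of diameter $1$. Suppose we are given continua $T(q)\subset Z$ which contain a point $o$ and depend continuously on $q\in I^\omega$. Put
\[
\xi(q,s)=\begin{cases}\overline B(o;2s)&\text{for $s\le\frac12$,}\\ \overline B(T(q);2-2s)&\text{for $s\ge\frac12$.}\end{cases}
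\]
By convexity, $\xi$ is continuous and $\overline B(A;r)$ is the union of the closed $\epsilon$-balls centered in $\overline B(A;r-\epsilon)$, for $0<\epsilon<r$. So $\overline B(A;r)$ is a finite union of arbitrarily small connected sets. Hence $\xi(q,s)$ is locally connected for $s<1$. With $J=I$, Proposition~\ref{p:su} gives embeddings $g$ such that, for $q\notin K$, the set $g(q)$ is a locally connected continuum with finitely many copies of $T(q)$, at least one, attached at $o$. Since $Z$ contains a copy of every curve, we may specify the sets $T(q)$ inside any fixed curve.

If $M\subset I^\omega$ is coanalytic, apply Lemma~\ref{l:Z} to its complement and take $T(q)=D(t(q))\subset D(0)$. By Proposition~\ref{p:D}, for $q\notin K$ we have $g(q)\notin\mathcal{HC}(X)$ exactly when $q\in M$.

If $M$ is $G_{\delta\sigma}$, there are maps $\zeta_n:I^\omega\to I$ such that $\zeta_n(q)\to0$ exactly when $q\notin M$~\cite{DMM}. Take $o=(1,0)$ and
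\[
T(q)=(I\times\{0\})\cup(\{0\}\times[0,2])\cup\bigcup_n\{\tfrac1n\}\times[0,\zeta_n(q)].
\]
Let $q\notin K$. If $q\notin M$, then $g(q)$ is locally connected, hence a Kelley continuum. If $q\in M$ and $0<c<\limsup_n\zeta_n(q)$, then the arc $\{0\}\times[c,2]$ in a copy of $T(q)$ is not admissible at $(0,c)$. So $g(q)\notin\mathcal K(X)$.
\end{proof}

A compactum is \emph{hereditarily infinite-dimensional} if it is infinite-dimensional and has no closed subset of positive finite dimension. Such compacta exist by Henderson's theorem~\cite{H}.

\begin{theorem}
Let $X$ be a compact connected Hilbert cube manifold. Then $\mathcal{HID}(X)$ is a $\Pi^1_1$-absorber in $2^X$, and $\mathcal{HID}(X)\cap C(X)$ is a $\Pi^1_1$-absorber in $C(X)$.
\end{theorem}

\begin{proof}
Both families are coanalytic \cite[Section 6]{KS}. They lie in the $F_\sigma$-set of compacta, respectively continua, of dimension at least two. This is a $\sigma Z$-set by Subsection~\ref{constr} with $J=I$.

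By~\cite{B2}, Henderson's compactum contains a nondegenerate hereditarily indecomposable continuum $J$, which is again hereditarily infinite-dimensional. The set $\mathbb T$ is countable and dense in the Cantor set $S$. As shown in \cite[Section 6]{KS}, following an idea of R.~Pol, there is therefore a map $\kappa:S\to C(I^\omega)$ such that $\kappa(s)$ is a copy of $J$ for $s\in\mathbb T$ and a pseudo-arc for $s\in\mathbb N^\omega$.

Choose a continuous selection $b(s)\in\kappa(s)$ and a Whitney map $w$ on $C(I^\omega)$. By hereditary indecomposability, for $r\in I$ there is exactly one continuum $\kappa(s,r)$ with $b(s)\in\kappa(s,r)\subset\kappa(s)$ and $w(\kappa(s,r))=r\,w(\kappa(s))$. Uniqueness and compactness make it continuous in $(s,r)$. Let $Z$ be the compactum $\bigcup_s\{s\}\times\kappa(s)$ with the graph of $b$ collapsed to a point $o$.

Given a coanalytic set $M\subset I^\omega$, apply Lemma~\ref{l:Z} to its complement and put
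\[
m(q,s)=\max\Bigl\{0,\ 1-\sum\{t_v(q):v\in\mathbb T,\ v\sqsubseteq s\}\Bigr\}.
\]
Let $\xi(q,r)$ be the image in $Z$ of $\bigcup_{s\in S}\{s\}\times\kappa(s,r\,m(q,s))$. The function $m$ is upper semicontinuous, so $\xi(q,r)$ is a continuum and $\xi$ is upper semicontinuous. Since $m(q,s|n)\ge m(q,s)$, the terms with $s\in\mathbb T$ have a dense union in $\xi(q,r)$. Each of them is continuous in $(q,r)$, so $\xi$ is also lower semicontinuous.

Take $g$ from Proposition~\ref{p:su} and let $q\notin K$. If $q\notin M$, then $m(q,s)=1$ for some $s\in\mathbb N^\omega$. Thus $g(q)$ contains a pseudo-arc and $g(q)\notin\mathcal{HID}(X)$. If $q\in M$, then along every $s\in\mathbb N^\omega$ the numbers $t_{s|n}(q)$ are nondecreasing and not all zero, so $m(q,s)=0$. Then $g(q)$ is a countable union of closed subsets of copies of $J$ and contains such a copy. By the countable sum theorem, each of its finite-dimensional closed subsets has dimension at most zero. Hence $g(q)\in\mathcal{HID}(X)$.
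\end{proof}

\end{document}
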